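\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,cite}
\title{The sticky limit for diffusions in intersecting short-ranged potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\maketitle
\begin{abstract}
We study Langevin diffusions in deep and narrow potential wells placed along transversally intersecting hypersurfaces. As the range of the wells tends to zero, we prove convergence, from every starting point, to a Feller diffusion which sticks to the faces of all codimensions. This justifies the sticky limit that Holmes-Cerfon, Gortler and Brenner derived formally for colloidal clusters. The convergence holds for all times for up to six identical spheres and for any number of discs with generic radii. For an arbitrary system of spheres it holds until a singular cluster is reached.
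\end{abstract}

\section{Introduction}

Let $g_1,\dots,g_m$ be smooth functions on a flat torus $\T^n$, and consider the parabolic problem
$$
\left\{\begin{array}{lll}
v_t=L_\e v:=e^{\Psi_\e}\,\nabla\cdot\big(e^{-\Psi_\e}a\nabla v\big)&\hbox{ in }&\T^n\times(0,\infty);\\ \\
v(x,0)=v_0(x)&\hbox{ in }&\T^n,
\end{array}\right.\leqno(P_\e)
$$
with the potential
$$
\Psi_\e(x)=V(x)+\sum_{j=1}^m U_j^\e(g_j(x)).
$$
Here $V$ and the $U_j^\e$ are smooth, and the mobility $a(x)$ is a smooth, symmetric, positive definite matrix. Problem $(P_\e)$ is the backward equation of the diffusion
$$
dX^\e=(\nabla\cdot a-a\nabla\Psi_\e)(X^\e)\,dt+\sqrt{2a(X^\e)}\,dB .
$$
In the main example $x$ lists the centers of $N$ spheres, the $g_j$ are the gaps between pairs of spheres, and $U_j^\e$ is a pair potential with a repulsive core and a deep attractive well of short range.

We assume that there is a constant $K\ge1$, and for each $j$ a constant $\kappa_j\ge0$ and numbers $s_j^\e\to0$, such that
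\begin{align}
&U_j^\e\to0\hbox{ locally uniformly on }(0,\infty),\qquad \int_{-\infty}^1e^{-U_j^\e}\,ds\to1+\kappa_j;\tag{W1}\\
&(U_j^\e)'\le-1/\e\ \hbox{ on }(-\infty,s_j^\e],\qquad U_j^\e\le K\ \hbox{ on }[s_j^\e,\infty);\tag{W2}\\
&|(U_j^\e)'|\le\e^{-K}\ \hbox{ on }[s_j^\e-\e^K,\infty).\tag{W3}
\end{align}
For instance, the Morse potential $E(e^{-2s/\e}-2e^{-s/\e})$ satisfies these conditions when $\e e^{E}\sqrt{\pi/E}\to\kappa>0$. The allowed region and the region outside the cores are
$$
D=\{g_j\ge0\hbox{ for all }j\},\qquad D_\e=\{g_j\ge s_j^\e\hbox{ for all }j\}.
$$
We take $D$ nonempty, and we say that the system is \emph{regular} if
\begin{equation}
\hbox{at each }x\in D\hbox{ the vectors }\nabla g_j(x)\hbox{ with }g_j(x)=0\hbox{ are linearly independent.}\tag{R}
\end{equation}

To describe the limit, let $J=\{j:\kappa_j>0\}$. For $S\subset J$ let $M_S$ be the set of $x\in D$ at which the indices $j\in J$ with $g_j(x)=0$ are exactly those in $S$. We call $M_S$ a \emph{face}; by (R) it has dimension $n-|S|$. Let $G_S$ be the matrix with columns $\nabla g_j$, $j\in S$, and put
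$$
\rho_S=e^{-V}\det(G_S^TG_S)^{-1/2}\prod_{j\in S}\kappa_j,\qquad a_S=a-aG_S(G_S^TaG_S)^{-1}G_S^Ta .
$$
Then
\begin{equation}\label{schur}
a_S\,p\cdot p=\min_{c}\ a(p+G_Sc)\cdot(p+G_Sc),
\end{equation}
so $a_S\nabla f$ only involves derivatives of $f$ along $M_S$. The limit problem is the hierarchy
$$
v_t=\frac1{\rho_S}\nabla_{M_S}\cdot(\rho_Sa_S\nabla v)+\sum_{j\in S}\frac1{\kappa_j}\,\nabla g_j\cdot\big(a_{S\setminus j}\nabla v\big)\big|_{M_{S\setminus j}}\quad\hbox{ on each }M_S,\leqno(P)
$$
where $v$ is continuous across the faces and has no flux through $\{g_j=0\}$ for $j\notin J$.

We understand $(P)$ in the weak sense. Let $\mu$ be the measure on $D$ with density $\rho_S$ with respect to the surface measure of $M_S$. Let $\cH$ be the space of functions $f$ such that $f|_{M_S}\in H^1(M_S)$ for every $S$, and the trace of $f|_{M_S}$ on $M_{S\cup j}$ equals $f|_{M_{S\cup j}}$ for every $j\in J\setminus S$. Then $(P)$ is the evolution in $L^2(\mu)$ generated by the Dirichlet form
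$$
\E(f,\phi)=\sum_{S\subset J}\int_{M_S}a_S\nabla f\cdot\nabla\phi\,d\mu,\qquad f,\phi\in\cH .
$$

The scaling (W1) goes back to Baxter \cite{Bax}. Holmes-Cerfon, Gortler and Brenner \cite{HGB} obtained the forward version of $(P)$, for $a=Id$, by formal asymptotics. It is the basis of the theory of transition rates in colloidal clusters, which is surveyed and compared with experiments in \cite{H}. We know of no proof of the limit in the presence of intersecting wells, which is the situation of any system of three or more spheres. We prove the following.

\begin{theorem}\label{main}
Assume (R) and (W1)--(W3).
\begin{itemize}
\item[(a)] $(\E,\cH)$ is the Dirichlet form of a conservative Feller process $X$ on $D$ with continuous paths.
\item[(b)] If $x_\e\in D_\e$ and $x_\e\to x$, then $X^\e$ started at $x_\e$ converges in law in $C([0,\infty);\T^n)$ to $X$ started at $x$.
\item[(c)] Let $v^\e$ and $v$ solve $(P_\e)$ and $(P)$ with the same continuous initial data, and extend $v$ continuously off $D$. Then $\sup_{D_\e\times[0,T]}|v^\e-v|\to0$ for every $T>0$.
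\end{itemize}
\end{theorem}

To apply this to spheres, place $N$ points in a $d$-dimensional periodic box and let $g_{ij}=|x_i-x_j|-\ell_{ij}$. We take the side of the box larger than $2N\max\ell_{ij}$, and we cut off the pair potentials at a distance smaller than half the side. A configuration in $D$ is \emph{singular} if the independence in (R) fails there.

\begin{theorem}\label{spheres}
Assume (W1)--(W3). The conclusions of Theorem~\ref{main} hold for the system of spheres in each of the following cases:
\begin{itemize}
\item[(i)] all $\ell_{ij}$ are equal, $N\le6$, and $d$ is arbitrary;
\item[(ii)] $d=2$, $N$ is arbitrary, and $\ell_{ij}=r_i+r_j$ with radii algebraically independent over $\mathbb{Q}$;
\item[(iii)] $N$ and $d$ are arbitrary, and $(\ell_{ij})$ lies outside a Lebesgue null set.
\end{itemize}
For all $N$, $d$ and $\ell_{ij}$, the convergence holds up to the first singular configuration, in the sense of Theorem~\ref{local}.
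\end{theorem}

Case (i) contains the six-sphere system which is the running example of \cite{HGB}.

Earlier convergence results concern a single well. In one dimension the limit follows from the convergence of scale and speed \cite{Sto}; see also \cite{BH}. Along a smooth boundary, dynamic boundary conditions were derived from thin layers of large capacity, by variational methods, in \cite{CR,GLR,GLR2}. When all $\kappa_j$ vanish the limit is a reflecting diffusion, as in \cite{PW}. Sticky diffusions were constructed directly on smooth domains and on the orthant in \cite{GV,FGV,GV2}, and in a wedge as limits of exclusion processes in \cite{RS}.

\medskip

{\bf Remarks}

1. The limit sees each well only through $\kappa_j$, and different wells may have unrelated shapes and widths. Hard cores and Baxter's square well are treated in Section~\ref{sec:hard}.

\medskip

2. The upper bound in (W2) excludes a high barrier in front of the well. Some condition of this kind is needed, since a thin barrier with $\int e^{U^\e}ds\to\infty$ does not affect (W1) but keeps the process out of the well.

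\medskip

3. We do not describe the motion after a singular cluster has formed, and we obtain no rate of convergence. Condition (R) cannot simply be dropped; see Section~\ref{sec:singular}.

\bigskip

$\circ$ {\it Heuristics and difficulties}

\medskip

A function of bounded energy is almost constant across a well. Hence the well collapses to a face which carries mass and conducts in the tangential directions. The normal derivatives inside the well adjust freely, which explains the minimum in \eqref{schur}.

For one well, this picture can be checked with functions of $g_j$ alone. At a corner the equation for $g_i$ contains the drift $(a\nabla g_i\cdot\nabla g_j)(U^\e_j)'$, which is unbounded and takes both signs, so the wells cannot be treated one at a time. The weights $e^{-\Psi_\e}$ are not uniformly doubling, and neither is $\mu$, so the usual weighted H\"older estimates do not apply. These issues matter because the starting points of interest, such as rigid clusters, lie in the deepest corners.

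We measure each gap by the Gibbs mass lying to its left. In these coordinates the measure is comparable to Lebesgue measure, and the wells become slabs of very \emph{large} conductivity. A Faber--Krahn inequality needs only a lower bound on the conductivity, so it holds uniformly, up to an error $\e^2$ from the cores. De Giorgi's iteration can then be run for $\e^{-1/4}$ steps, which is enough to beat every power of $\e$. No uniform H\"older estimate is needed, because we prove continuity for the limit problem only.

\bigskip

$\circ$ {\it Outline of the paper}

\medskip

Section~\ref{sec:energy} introduces the mass coordinates, first for one well and then at a corner, and proves that the resolvents converge in $L^2$. Section~\ref{sec:reg} contains the level set estimate and the continuity of solutions of the limit problem. We combine the two in Section~\ref{sec:conv} to prove Theorem~\ref{main}. Section~\ref{sec:remarks} treats hard cores, singular configurations and Theorem~\ref{spheres}. Two auxiliary lemmas are proved in the appendices. Constants $C,c>0$ never depend on $\e$, which is always taken small.

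\section{Convergence of the energies}\label{sec:energy}

Write $\mu_\e=e^{-\Psi_\e}dx$, $\cH_\e=H^1(\T^n)$ and $\E_\e(f,\phi)=\int a\nabla f\cdot\nabla\phi\,d\mu_\e$. We abbreviate $\E_\e(f)=\E_\e(f,f)$. The index $\e=0$ refers to $\mu$, $\cH$ and $\E$. A quantity is \emph{negligible} if it is $O(\e^p)$ for every $p$.

\subsection{A single well in one dimension}

We drop the index $j$ and set
$$
w_\e=e^{-U^\e},\qquad F_\e(s)=\int_{-\infty}^sw_\e,\qquad \Theta_\e=F_\e^{-1}:(0,\infty)\to\R,\qquad \omega_\e=w_\e\circ\Theta_\e=\frac1{\Theta_\e'} .
$$
In the mass coordinate $\xi=F_\e(s)$, the function $\tilde f=f\circ\Theta_\e$ satisfies
$$
\int f^2w_\e\,ds=\int\tilde f^2\,d\xi,\qquad\int|f'|^2w_\e\,ds=\int\omega_\e^2\,|\tilde f'|^2\,d\xi .
$$
The limiting map $\Theta_0(\xi):=(\xi-\kappa)_+$ sends Lebesgue measure on $(0,\infty)$ to $\kappa\delta_0+1_{s>0}\,ds$.

\begin{lemma}\label{lem:well}
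The following hold.
\begin{itemize}
\item[(a)] For $R,\delta>0$ we have $w_\e\le C\e^{-K}$ on $(-\infty,R]$ and $w_\e\le e^{-c/\e}$ on $(-\infty,-\delta]$.
\item[(b)] $\omega_\e(\xi)\ge e^{-K}\min(1,\xi/\e)$.
\item[(c)] $\Theta_\e\to\Theta_0$ locally uniformly on $(0,\infty)$, $\omega_\e\to1$ locally uniformly on $(\kappa,\infty)$, and $1/\omega_\e\to0$ in $L^2_{loc}(0,\kappa)$.
\item[(d)] For $\phi\in H^1(0,\infty)$,
$$
\int_0^\infty\phi^2\le C\int_\e^\infty\phi^2+C\e^2\int_0^\infty\omega_\e^2\,|\phi'|^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
If $s^\e\le s\le R$, then (W3) gives $w_\e\ge w_\e(s)/e$ on $[s,s+\e^K]$. Since $F_\e(R+1)\le C$ by (W1), we get $w_\e(s)\le C\e^{-K}$. To the left of $s^\e$ we have $w_\e'\ge w_\e/\e$ by (W2), which gives the rest of (a). Integrating this last inequality yields $w_\e\ge F_\e/\e$ to the left of $s^\e$. As $w_\e\ge e^{-K}$ to the right of $s^\e$, (b) follows.

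By (W1), $F_\e(s)\to\kappa+s$ for $s>0$. For $s<0$ we have $F_\e(s)\le\e w_\e(s)\to0$. This gives the first two claims of (c). For $0<\xi_1<\xi_2<\kappa$,
$$
\int_{\xi_1}^{\xi_2}\frac{d\xi}{\omega_\e}=\Theta_\e(\xi_2)-\Theta_\e(\xi_1)\to0,
$$
and the integrand is bounded by (b). This gives the third claim.

For (d), let $\eta$ equal $1$ on $[0,\e]$, vanish beyond $2\e$, and be linear in between. Hardy's inequality $\int\psi^2\le4\int\xi^2|\psi'|^2$ for $\psi=\eta\phi$ gives
$$
\int_0^\e\phi^2\le8\int_0^{2\e}\xi^2|\phi'|^2+32\int_\e^{2\e}\phi^2 .
$$
On $(0,2\e)$ we have $\xi\le C\e\,\omega_\e$ by (b).
\end{proof}

\subsection{Several wells}

Let $x_0\in D$, and number the constraints so that $g_1,\dots,g_k$ are those which vanish at $x_0$. By (R) there are coordinates $y$ centered at $x_0$ with $y_i=g_i$ for $i\le k$. We call $Q_r=(-r,r)^n$ a \emph{chart} if its closure lies in the coordinate patch and the other $g_j$ are positive on this closure.

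Let $\cO=(0,\infty)^k\times\R^{n-k}$. We now write $\Theta_\e:\cO\to\R^n$ for the map which acts on $\xi_i$ by the $i$-th one-dimensional map for $i\le k$, and by the identity for $i>k$. We write $\omega_i=\omega_i(\xi_i)$ for the corresponding factors, with $\omega_i=1$ for $i>k$. For $\phi$ vanishing outside the chart,
\begin{equation}\label{mass}
\int\phi\,d\mu_\e=\int_\cO(\phi\rho_\e)\circ\Theta_\e\,d\xi\qquad(\e\ge0).
\end{equation}
Here $\rho_\e$ collects $e^{-V}$, the Jacobian of $y$ and the factors $e^{-U_j^\e(g_j)}$ with $j>k$. It converges uniformly to a smooth positive function $\rho_0$. For $\e=0$, \eqref{mass} is the coarea formula. Lemma~\ref{lem:well}(a) shows that
\begin{equation}\label{outside}
\mu_\e(\T^n\setminus O)\hbox{ is negligible for every neighborhood $O$ of $D$.}
\end{equation}
Together with \eqref{mass}, this shows that $\mu_\e\to\mu$ weakly.

Let $f$ vanish outside the chart and put $\tilde f=f\circ\Theta_\e$. For $\e>0$, $\E_\e(f)$ is comparable to $\sum_i\int\omega_i^2|\partial_i\tilde f|^2$. For $\e=0$, the orthant $\cO$ splits into the cells $\prod_{i\in S}(0,\kappa_i)\times M_S$, and on such a cell $\tilde f$ does not depend on the variables $\xi_i$ with $i\in S$. The trace conditions in the definition of $\cH$ say that $\tilde f$ does not jump between adjacent cells. Therefore
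\begin{equation}\label{domain}
f\in\cH\iff\tilde f\in H^1(\cO),\quad\hbox{and $\E(f)$ is comparable to }\int_\cO|\nabla\tilde f|^2 .
\end{equation}
In particular $\E$ is closed.

\begin{lemma}\label{lem:FK}
If $\e\ge0$ and $f\in\cH_\e$ vanishes outside a given chart, then
$$
\int f^2\,d\mu_\e\le C\left(\mu_\e(\{f\ne0\})^{2/n}+\e^2\right)\E_\e(f).
$$
\end{lemma}

\begin{proof}
Let $\cO_\e=(\e,\infty)^k\times\R^{n-k}$. If $\e>0$, we apply Lemma~\ref{lem:well}(d) in each of the first $k$ variables in turn and get
$$
\int_\cO\tilde f^2\le C\int_{\cO_\e}\tilde f^2+C\e^2\E_\e(f).
$$
For all $\e\ge0$ we have $\int_{\cO_\e}|\nabla\tilde f|^2\le C\E_\e(f)$, by Lemma~\ref{lem:well}(b) or by \eqref{domain}. After even reflection across the walls of $\cO_\e$, the Euclidean Faber--Krahn inequality gives
$$
\int_{\cO_\e}\tilde f^2\le C|\{\tilde f\ne0\}|^{2/n}\int_{\cO_\e}|\nabla\tilde f|^2 .
$$
We conclude by \eqref{mass}.
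\end{proof}

For smooth $f$, the energy $\E_\e(f)$ converges to
$$
\bar\E(f):=\int a\nabla f\cdot\nabla f\,d\mu,
$$
which is in general larger than $\E(f)$. The next lemma closes the gap. It is a relaxation statement of the kind studied in \cite{BBS}, and we prove it in Appendix~\ref{app:relax}.

\begin{lemma}\label{lem:relax}
For each $f\in\cH$ there are $f_l\in C^\infty(\T^n)$ with $f_l\to f$ in $L^2(\mu)$ and $\bar\E(f_l)\to\E(f)$.
\end{lemma}

\subsection{The resolvents}

Let $R_\lambda$ be the resolvent of $\E$ in $L^2(\mu)$. The following is an argument of Mosco convergence \cite{Mos}.

\begin{proposition}\label{prop:L2}
Let $h\in C(\T^n)$, $u_\e=(1-L_\e)^{-1}h$ and $u=R_1h$. Then $u_\e\mu_\e\to u\mu$ weakly and $\int u_\e^2\,d\mu_\e\to\int u^2d\mu$.
\end{proposition}

\begin{proof}
For $\e\ge0$ put $\cJ_\e(f)=\E_\e(f)+\int(f^2-2hf)\,d\mu_\e$. Then $u_\e$ minimizes $\cJ_\e$, and $u$ is the unique minimizer of $\cJ_0$. We have $|u_\e|\le\|h\|_\infty$ and $\E_\e(u_\e)\le C$. Along a subsequence, $u_\e\mu_\e\to\hat u\mu$ for a bounded function $\hat u$.

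\medskip

1. Fix a chart $Q$ and let $\tilde Q=\cO\cap\Theta_0^{-1}(Q)$. On compact subsets of $\tilde Q$ consider
$$
\tilde u_\e=u_\e\circ\Theta_\e,\qquad\Gamma_\e=(\nabla_yu_\e)\circ\Theta_\e,\qquad\hbox{so that}\quad\partial_i\tilde u_\e=\Gamma_{\e,i}/\omega_i .
$$
The $L^2$ norms of $\Gamma_\e$ are bounded independently of the compact set. By Lemma~\ref{lem:well}(b), so are those of $\nabla\tilde u_\e$ once $\e$ is small. Passing to a further subsequence, $\tilde u_\e\to\tilde u\in H^1(\tilde Q)$ strongly in $L^2_{loc}$, and $\Gamma_\e\to\Gamma$ weakly in $L^2_{loc}$. By Lemma~\ref{lem:well}(c), $\partial_i\tilde u=0$ where $i\le k$ and $\xi_i<\kappa_i$, and $\partial_i\tilde u=\Gamma_i$ elsewhere. So $\tilde u$ factors through $\Theta_0$, and \eqref{mass} shows that $\tilde u=\hat u\circ\Theta_0$. By \eqref{domain}, applied in finitely many charts, $\hat u\in\cH$.

\medskip

2. Let $\chi\ge0$ be continuous with compact support in $Q$. Then $\int\chi u_\e^2\,d\mu_\e\to\int\chi\hat u^2d\mu$. If $A$ is the matrix of $a$ in the coordinates $y$, weak lower semicontinuity gives
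$$
\liminf_{\e\to0}\int\chi\,a\nabla u_\e\cdot\nabla u_\e\,d\mu_\e\ \ge\ \int_{\tilde Q}\big((\chi\rho_0A)\circ\Theta_0\big)\Gamma\cdot\Gamma\,d\xi\ \ge\ \sum_S\int_{M_S}\chi\,a_S\nabla\hat u\cdot\nabla\hat u\,d\mu .
$$
The second inequality is \eqref{schur}, since on the cell of $M_S$ the vectors $\Gamma$ and $\nabla\tilde u$ differ only in the components $i\in S$. With a partition of unity and \eqref{outside}, we obtain $\int u_\e^2\,d\mu_\e\to\int\hat u^2d\mu$ and $\cJ_0(\hat u)\le\liminf\cJ_\e(u_\e)$.

\medskip

3. For smooth $f$ it follows that
$$
\cJ_0(\hat u)\le\lim\cJ_\e(f)=\bar\E(f)+\int(f^2-2hf)\,d\mu .
$$
By Lemma~\ref{lem:relax}, $\cJ_0(\hat u)\le\cJ_0(u)$. Hence $\hat u=u$, and the whole family converges.
\end{proof}

\section{Regularity estimates}\label{sec:reg}

\subsection{A level set estimate}

The next lemma is De Giorgi's iteration, stopped after finitely many steps when $\e>0$.

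\begin{lemma}\label{lem:DG}
Let $Q_{2r}$ be a chart, $M\ge0$ and $\delta>0$. There is $\gamma>0$ with the following property. Suppose that $0\le\e\le\gamma$, that $z\in\cH_\e$ is bounded, that $\int_{Q_{2r}}z_+^2\,d\mu_\e\le\gamma$, and that
$$
\E_\e(z,\phi)\le M\int\phi\,d\mu_\e
$$
for all $0\le\phi\in\cH_\e$ which vanish outside $Q_{2r}\cap\{z>0\}$.
\begin{itemize}
\item[(a)] If $\e=0$, then $z\le\delta$ $\mu$-a.e.\ in $Q_r$.
\item[(b)] If $\e>0$, there is $0\le f\in\cH_\e$ with $f\ge z-\delta$ in $Q_r$ and
$$
\E_\e(f)+\int f^2d\mu_\e\le C\,2^{-\e^{-1/4}/2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
For $l\ge1$ let
$$
r_l=r(1+1/l),\qquad z_l=\big(z-\delta(1-1/l)\big)_+,\qquad Y_l=\int_{Q_{r_l}}z_l^2\,d\mu_\e .
$$
Let $0\le\eta_l\le1$ equal $1$ on $Q_{r_{l+1}}$ and vanish outside $Q_{r_l}$, with $|\nabla\eta_l|\le Cl^2$. Put $f_l=\eta_lz_{l+1}$. Where $z_{l+1}>0$ we have $z_l\ge\delta/(2l^2)$. Consequently
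$$
\mu_\e(\{f_l\ne0\})\le Cl^4Y_l,\qquad\int\eta_l^2z_{l+1}\,d\mu_\e\le Cl^2Y_l .
$$
Testing with $\eta_l^2z_{l+1}$ gives
$$
\E_\e(f_l)\le\E_\e(z,\eta_l^2z_{l+1})+C\int z_{l+1}^2|\nabla\eta_l|^2d\mu_\e\le Cl^4Y_l .
$$
By Lemma~\ref{lem:FK},
\begin{equation}\label{recursion}
Y_{l+1}\le\int f_l^2\,d\mu_\e\le Cl^4\left((l^4Y_l)^{2/n}+\e^2\right)Y_l .
\end{equation}
If $Y_l\le2^{1-l}\gamma$ and $l^4\e\le1$, the factor multiplying $Y_l$ is at most $C\gamma^{2/n}+C\e$, which is less than $1/2$ for small $\gamma$. By induction, $Y_l\le2^{1-l}\gamma$ as long as $l^4\e\le1$. For $\e=0$ we let $l\to\infty$. For $\e>0$ we take $f=f_l$ with $l=\lfloor\e^{-1/4}\rfloor$.
\end{proof}

\subsection{Continuity for the limit problem}

We use three standard facts about weak solutions of $\nabla\cdot(A\nabla v)=0$ in a cube, where $A$ is measurable, bounded and uniformly elliptic \cite[Chapter 8]{GT}. The maximum principle holds. Nonnegative solutions satisfy Harnack's inequality on compact subsets. Finally, there is $\alpha>0$ such that shrinking the cube by a factor $\tau\le1/2$ multiplies the $L^2$ mean oscillation of $v$ by at most $C\tau^\alpha$.

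\begin{proposition}\label{prop:cont}
Let $u\in\cH$ and $h$ be bounded, and suppose that $\E(u,\phi)=\int h\phi\,d\mu$ for all $\phi\in\cH$. Then $u$ has a version which is continuous on $D$.
\end{proposition}

\begin{proof}
0. We work in a chart. We reflect evenly in each coordinate $y_i$ with $i\le k$ and $\kappa_i=0$, and renumber so that $y_1,\dots,y_k$ are the remaining constrained coordinates. The faces are now
$$
M_S=\{y_i=0\hbox{ for }i\in S,\ \ y_i>0\hbox{ for the other }i\le k\},
$$
and the equation reads
\begin{equation}\label{faces}
\sum_S\int_{M_S}A_S\nabla u\cdot\nabla\phi=\sum_S\int_{M_S}h_S\,\phi .
\end{equation}
The integrals are with respect to Lebesgue measure on the faces, the gradients are tangential, the $A_S$ are measurable, bounded and uniformly elliptic, and the $h_S$ are bounded.

Write $Q_r(y)$ for the open cube with center $y$ and side $2r$. Let $z=u$, or $z=(u-b)_+$ for a fixed constant $b$. Testing with $\eta^2z$ for a cutoff $\eta$ gives, for $r<R\le1$,
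\begin{equation}\label{cacc}
\sum_S\int_{M_S\cap Q_r(y)}|\nabla z|^2\le\frac{C}{(R-r)^2}\,\mu\big(Q_R(y)\cap\{z\ne0\}\big).
\end{equation}

\medskip

1. We show that $u$ is almost a solution on each face separately. Fix $S$ with $p:=n-|S|\ge1$, and let $y\in M_S$. Let $d(y)$ be the minimum of the $y_i$ with $i\le k$, $i\notin S$, and of a small constant which keeps our cubes inside the chart. Let $\theta<1$ and $r\le\theta d(y)$. The cube $Q_{r/\theta}(y)$ meets only the faces $M_{S'}$ with $S'\subset S$. Hence its $\mu$-measure is at most $C_\theta r^p$, and the left side of \eqref{cacc} with $z=u$ is at most $C_\theta r^{p-2}$.

Given $\phi\in H^1_0(M_S\cap Q_r(y))$, we use the test function $\hat\phi=\phi\prod_{i\in S}(1-y_i/r)_+$ in \eqref{faces}. By Poincar\'e's inequality,
$$
\int_{M_{S'}}|\nabla\hat\phi|^2\le Cr\int_{M_S}|\nabla\phi|^2\qquad\hbox{for }S'\subsetneq S .
$$
The right side of \eqref{faces} is at most $Cr^{p/2+1}\|\nabla\phi\|_2$ in absolute value. Therefore
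$$
\Big|\int_{M_S}A_S\nabla u\cdot\nabla\phi\Big|\le C_\theta\,r^{(p-1)/2}\,\|\nabla\phi\|_2 .
$$
Let $v$ solve $\nabla\cdot(A_S\nabla v)=0$ in $M_S\cap Q_r(y)$ with the boundary values of $u$. Taking $\phi=u-v$ and using Poincar\'e's inequality again, we obtain
\begin{equation}\label{replace}
r^{-p}\int_{M_S\cap Q_r(y)}(u-v)^2\le C_\theta\,r .
\end{equation}

\medskip

2. Let $\Lambda(r)$ be the $L^2$ mean oscillation of $u$ on $M_S\cap Q_r(y)$. For $r\le d(y)/2$ and $\tau\le1/2$, \eqref{replace} gives
$$
\Lambda(\tau r)\le C\tau^\alpha\Lambda(r)+C\tau^{-p/2}r^{1/2}.
$$
Fix $0<\beta<\min(\alpha,1/2)$ and then $\tau$ with $C\tau^\alpha\le\tau^\beta/2$. Iteration yields $\Lambda(r)\le C(r/d(y))^\beta$. By Campanato's criterion \cite[Chapter III]{Gia}, $u|_{M_S}$ has a continuous version, and
\begin{equation}\label{holder}
[u]_{C^\beta(M_S\cap Q_{d(y)/4}(y))}\le C\,d(y)^{-\beta}.
\end{equation}
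We use these versions from now on. Faces of dimension zero need no argument.

\medskip

3. Let $D^q$ be the union of the faces with $|S|\ge q$. We prove by downward induction on $q$ that the restriction of $u$ to $D^q$ is continuous. This is trivial for $q>n$. The faces with $|S|=q$ are relatively open in $D^q$. So it is enough to take $x_0\in D^{q+1}$ and $|S|=q$, and to show that $u(x)\to u(x_0)$ as $x\to x_0$ within $M_S$.

Center the chart at $x_0$ and subtract a constant so that $u(x_0)=0$. After possibly changing the sign of $u$, suppose for contradiction that
$$
b:=\limsup_{M_S\ni x\to x_0}u(x)>0 .
$$
Choose $y^l\to0$ in $M_S$ with $u(y^l)\to b$. Then $r_l:=d(y^l)\to0$. Define $u_l(\zeta)=u(y^l+r_l\zeta)$ on the cube $\Pi=(-1,1)^p$ of directions tangent to $M_S$. Note that $b_l:=\sup_\Pi u_l\to b$. By \eqref{holder}, a subsequence converges locally uniformly to a continuous function $u_\infty\le b$ with $u_\infty(0)=b$.

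Fix $\theta<1$, and let $v_l$ be the rescaled function $v$ of step 1 on $\theta\Pi$. Then $v_l\le b_l$ by the maximum principle, and $v_l\to u_\infty$ in $L^2(\theta\Pi)$ by \eqref{replace}. We apply Harnack's inequality to $b_l-v_l$ and let $l\to\infty$. For $\sigma<\theta'<\theta$ this gives
$$
\sup_{\theta'\Pi}(b-u_\infty)\le\frac{C_{\theta,\theta'}}{|\sigma\Pi|}\int_{\sigma\Pi}(b-u_\infty).
$$
Letting $\sigma\to0$, we find that $u_\infty\equiv b$ on $\Pi$.

On the other hand, $z=(u-b/2)_+$ vanishes on $D^{q+1}$ near $x_0$, by the induction hypothesis. All other faces have dimension at least $p$, so
$$
\mu\big(Q_{2r_l}(y^l)\cap\{z\ne0\}\big)\le Cr_l^p .
$$
By \eqref{cacc}, the functions $(u_l-b/2)_+$ are bounded in $H^1(\Pi)$. By the choice of $r_l$, one side of the cube $y^l+r_l\Pi$ lies in $D^{q+1}$, and along a subsequence it is always the same side. These functions have zero trace on that side, and so does their weak limit. But the weak limit is the constant $b/2$, a contradiction.
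\end{proof}

\begin{proposition}\label{prop:feller}
$(R_\lambda)$ is the resolvent of a conservative Feller semigroup on $C(D)$. In particular $R_1C(D)$ is dense in $C(D)$.
\end{proposition}

\begin{proof}
The form $\E$ is Markovian, so $\lambda R_\lambda$ is a positive contraction in the supremum norm, and $\lambda R_\lambda1=1$. It maps $C(D)$ into itself by Proposition~\ref{prop:cont}. By the Hille--Yosida theorem, it remains to show that $\lambda R_\lambda f\to f$ uniformly as $\lambda\to\infty$, for $f\in C(D)$.

Let $Q_{2r}$ be a chart centered at $x_0$ on which $|f-f(x_0)|\le\delta$, and put $z=\lambda R_\lambda f-f(x_0)-\delta$. If $\phi\ge0$ vanishes outside $Q_{2r}\cap\{z>0\}$, then
$$
\E(z,\phi)=\lambda\int(f-\lambda R_\lambda f)\phi\,d\mu\le0 .
$$
Moreover $z_+\le|\lambda R_\lambda f-f|$ on $Q_{2r}$, and the right side tends to zero in $L^2(\mu)$. By Lemma~\ref{lem:DG}(a), $\lambda R_\lambda f\le f+3\delta$ in $D\cap Q_r$ for large $\lambda$. We conclude by covering $D$ with finitely many such cubes and applying the same argument to $-f$.
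\end{proof}

\section{Convergence from every starting point}\label{sec:conv}

To pass from negligible integrals to pointwise bounds we need only the following crude estimate.

\begin{lemma}\label{lem:crude}
Let $x\in D_\e$ and $\varrho=c\,\e^K$, where $c$ is a sufficiently small fixed constant. If $z\in H^1(B_\varrho(x))$ satisfies $-L_\e z\le M$ weakly, then
$$
\sup_{B_{\varrho/2}(x)}z\le C\varrho^{-n/2}\Big(\int_{B_\varrho(x)}z_+^2\,d\mu_\e\Big)^{1/2}+CM\varrho^2 .
$$
\end{lemma}

\begin{proof}
By (W3), $|\Psi_\e-\Psi_\e(x)|\le C$ in $B_\varrho(x)$, and by (W2), $\Psi_\e(x)\le C$. Thus the matrix $e^{\Psi_\e(x)-\Psi_\e}a$ is bounded and elliptic in this ball, uniformly in $\e$, and $dx\le C\,d\mu_\e$ there. The claim is the local bound for subsolutions \cite[Theorem 8.17]{GT}.
\end{proof}

\begin{proposition}\label{prop:hit}
Let $h\in C(\T^n)$ and $u_\e=(1-L_\e)^{-1}h$, and let $u$ be a continuous extension of $R_1h$ to $\T^n$. For $\delta>0$ let $\tau_\e$ be the hitting time by $X^\e$ of the open set
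$$
Z_\e=\{|u_\e-u|>4\delta\}\cup\{\dist(\cdot,D)>\delta\}.
$$
Then $\sup_{x\in D_\e}\mathbb{P}_x(\tau_\e\le T)\to0$ for every $T>0$.
\end{proposition}

\begin{proof}
1. Since $u$ is continuous, Proposition~\ref{prop:L2} gives $\int(u_\e-u)^2d\mu_\e\to0$. Cover $D$ by finitely many cubes $Q_r$, each with its own center $x_0\in D$ and radius $r$, such that $Q_{2r}$ is a chart, lies within distance $\delta$ of $D$, and satisfies $|u-u(x_0)|\le\delta$. Let $O$ be the union of the $Q_r$. In each $Q_{2r}$ consider
$$
z^\pm=\pm(u_\e-u(x_0))-\delta .
$$
There we have
$$
-L_\e z^\pm\le2\|h\|_\infty,\qquad (z^\pm)_+\le|u_\e-u|\le\max(z^+,z^-)+2\delta .
$$
For small $\e$, Lemma~\ref{lem:DG}(b) provides functions $f^\pm\ge0$ with negligible energy and $L^2(\mu_\e)$ norm such that $f^\pm\ge z^\pm-\delta$ in $Q_r$.

\medskip

2. We claim that $Z_\e$ has negligible capacity. Let $\phi_0\ge0$ be smooth, equal to $1$ outside $O$ and to $0$ near $D$. Put
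$$
\phi_\e=\phi_0+\delta^{-1}\sum(f^++f^-),
$$
where the sum is over the cubes. At a point of $Z_\e\cap Q_r$ one of $z^\pm$ exceeds $2\delta$, so $\phi_\e\ge1$ on $Z_\e$. By \eqref{outside} and step 1, $\E_\e(\phi_\e)+\int\phi_\e^2\,d\mu_\e$ is negligible.

The function $\pi_\e(x)=\mathbb{E}_x[e^{-\tau_\e}]$ is a version of the equilibrium potential of $Z_\e$. That is, it minimizes $\E_\e(\phi)+\int\phi^2d\mu_\e$ among the functions with $\phi\ge1$ on $Z_\e$ \cite[Sections 2.1 and 4.2]{FOT}. Hence $\int\pi_\e^2\,d\mu_\e$ is negligible.

\medskip

3. By compactness, $\sup_{D_\e}\dist(\cdot,D)\to0$. So for small $\e$ each ball $B_\varrho(x)$ with $x\in D_\e$ lies in one of the cubes $Q_r$. We apply Lemma~\ref{lem:crude} to $z^\pm-\delta$, whose positive part is at most $f^\pm$. It follows that $|u_\e-u|\le3\delta+o(1)$ in $B_{\varrho/2}(x)$, uniformly in $x$. Thus $B_{\varrho/2}(x)$ does not meet $Z_\e$.

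In this ball $\pi_\e$ is a classical solution of $L_\e\pi_\e=\pi_\e\ge0$. Lemma~\ref{lem:crude}, applied with radius $\varrho/2$, shows that $\pi_\e(x)$ is negligible, uniformly in $x\in D_\e$. Finally, $\mathbb{P}_x(\tau_\e\le T)\le e^T\pi_\e(x)$.
\end{proof}

\subsubsection*{The proof of Theorem~\ref{main}}

Let $X^\e$ start at $x_\e\in D_\e$ with $x_\e\to x$. With the notation of Proposition~\ref{prop:hit},
\begin{equation}\label{mart}
u_\e(X^\e_t)-\int_0^t(u_\e-h)(X^\e_s)\,ds
\end{equation}
is a martingale, and the integrand is bounded by $2\|h\|_\infty$. By the same proposition,
\begin{equation}\label{close}
\sup_{t\le T}\Big(|u_\e-u|(X^\e_t)+\dist(X^\e_t,D)\Big)\to0\quad\hbox{in probability.}
\end{equation}

Let $f\in C(\T^n)$ and $\eta>0$. By Proposition~\ref{prop:feller} we can choose $h$ with $|R_1h-f|<\eta$ on $D$. Then
$$
\limsup_{\e\to0}\ \mathbb{E}\sup_{t\le T}|u_\e(X^\e_t)-f(X^\e_t)|\le\eta .
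$$
So each $f(X^\e)$ is approximated in this sense by the sum of a martingale and the time integral of a uniformly bounded process. On a compact state space, this implies that the laws of $X^\e$ are relatively compact in the Skorokhod space along any sequence $\e\to0$ \cite[Chapter 3, Theorems 9.1 and 9.4, Remark 9.5]{EK}. Since the paths are continuous, the same holds in $C([0,\infty);\T^n)$.

Let $X$ be a limit point. By \eqref{mart} and \eqref{close}, $X$ starts at $x$, stays in $D$, and
$$
R_1h(X_t)-\int_0^t(R_1h-h)(X_s)\,ds
$$
is a martingale for every $h\in C(D)$. This is the martingale problem for the generator of the Feller semigroup in Proposition~\ref{prop:feller}. Its only solution is the corresponding Markov process \cite[Chapter 4, Theorem 4.1]{EK}. This proves (b).

Every $x\in D$ is a limit of points of $D_\e$, as one sees in a chart. Hence the Feller process has continuous paths from every starting point, which proves (a). For (c), let $x_\e\in D_\e$, $x_\e\to x$ and $t_\e\to t$. Then (b) gives
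$$
v^\e(x_\e,t_\e)=\mathbb{E}\,v_0(X^\e_{t_\e})\to\mathbb{E}\,v_0(X_t)=v(x,t).
$$
Since $v$ is continuous, (c) follows by compactness. \hfill$\Box$

\section{Additional remarks}\label{sec:remarks}

\subsection{Hard cores and square wells}\label{sec:hard}

Suppose now that for every $j$
\begin{equation}
U_j^\e=+\infty\hbox{ on }(-\infty,s_j^\e),\quad U_j^\e\hbox{ is measurable, bounded and at most $K$ on }[s_j^\e,\infty).\tag{W4}
\end{equation}
The lower bound may depend on $\e$. Baxter's well, for which $e^{-U^\e}=\kappa/\e$ on $[0,\e]$ and $U^\e=0$ on $(\e,\infty)$, is of this type. Under (R), $D_\e$ is a manifold with corners for small $\e$. We let $X^\e$ be the reflecting diffusion on $D_\e$ with form $\E_\e$ and domain $\cH_\e=H^1(D_\e)$. It is a Feller diffusion by the De Giorgi--Nash estimates; compare \cite{FT}.

\begin{theorem}
Theorem~\ref{main} remains true when (W2) and (W3) are replaced by (W4).
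\end{theorem}

\begin{proof}
Now $\Theta_\e$ maps $(0,\infty)$ onto $(s^\e,\infty)$, and $\omega_\e\ge e^{-K}$ everywhere. Lemma~\ref{lem:well}(c) has the same proof, and \eqref{outside} is trivial, so Proposition~\ref{prop:L2} is unchanged. Lemma~\ref{lem:FK} and \eqref{recursion} hold without the term $\e^2$. The iteration therefore never stops, and conclusion (a) of Lemma~\ref{lem:DG} holds for small $\e>0$ as well. Step 1 of Proposition~\ref{prop:hit} then gives $\limsup\sup_{D_\e}|u_\e-u|\le3\delta$. This implies \eqref{close}, and the rest of the proof is the same.
\end{proof}

\subsection{Singular configurations}\label{sec:singular}

Condition (R) fails for seven unit discs in the plane. A regular hexagon with a disc at its center has $12$ contacts, while its images under rigid motions form a set of codimension $11$. Take Baxter's well, and dilate the hexagon by $1+\e/2$. The configurations within distance $c\e$ of the rigid images of this cluster have all $12$ gaps in $(0,\e)$. Their Gibbs mass is thus at least $c\,\e^{11}(\kappa/\e)^{12}\to\infty$, and the measures $\mu_\e$ have no finite limit. Divergences of this kind are well known \cite{Ste,KH}.

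Away from such configurations the limit persists. We drop (R) and let $\Sigma\subset D$ be the closed set where it fails. Let $\sigma_\delta$ be the first time at which a path comes within distance $\delta$ of $\Sigma$.

\begin{theorem}\label{local}
Assume (W1)--(W3). Let $x\in D$ and $0<\delta_0<\dist(x,\Sigma)$, and put $\mathcal{K}=\{x'\in D:\dist(x',\Sigma)\ge\delta_0\}$. There is a regular system $(\tilde g_j)$ which agrees with $(g_j)$ near $\mathcal{K}$. Let $\tilde X$ be its sticky diffusion started at $x$, and let $X^\e$ start at $x_\e\in D_\e$ with $x_\e\to x$. Then $X^\e_{\cdot\wedge\sigma_\delta}$ converges in law to $\tilde X_{\cdot\wedge\sigma_\delta}$ for all but countably many $\delta\ge\delta_0$.
\end{theorem}

\begin{proof}
The set of points of $\T^n$ at which the vanishing $g_j$ have independent gradients is open and contains $\mathcal{K}$. Choose a neighborhood $W$ of $\mathcal{K}$ whose closure lies in this set, and a smooth $\chi\ge0$ whose zero set is $\overline W$. Put $\tilde g_j=g_j+t_j\chi$.

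On $\overline W$ the functions and their gradients are unchanged. Where $\chi>0$, the equation $\tilde g_j=0$ means $-g_j/\chi=t_j$, and then $\nabla\tilde g_j=\chi\nabla(g_j/\chi)$. We apply Sard's theorem to each subfamily of the functions $-g_j/\chi$. It shows that $(\tilde g_j)$ is regular for almost every $(t_j)$.

By Theorem~\ref{main}, the diffusions $\tilde X^\e$ of the new system converge in law to $\tilde X$. For all but countably many $\delta$, the time $\sigma_\delta$ and the path stopped at $\sigma_\delta$ are almost surely continuous functionals at $\tilde X$ \cite[Chapter VI, Sections 2 and 3]{JS}. For such $\delta$ the stopped processes converge.

The path of $\tilde X$ is continuous, and lies in $D$ as long as it lies in $W$. Hence it stays in the compact set $\mathcal{K}\subset W$ up to time $\sigma_\delta$. So $\tilde X^\e$ stays in $W$ up to time $\sigma_\delta\wedge T$, with probability tending to one. The processes $X^\e$ and $\tilde X^\e$ have the same law until they leave $W$, and the claim follows.
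\end{proof}

\subsubsection*{The proof of Theorem~\ref{spheres}}

We first make $g_{ij}$ smooth, keeping its sign, by changing it beyond the cut-off of the potential and in the region $|x_i-x_j|<\ell_{ij}/2$. The first change does not affect $\Psi_\e$. The second does not affect the limit, because the modified process reaches that region with vanishing probability in the time intervals considered. The last assertion of the theorem is now Theorem~\ref{local}.

It remains to check (R) in the three cases. Since the box is large, each connected cluster of touching spheres lifts to $\R^d$. Case (i) is Lemma~\ref{lem:six} in Appendix~\ref{app:six}. In case (ii) we use a result of Connelly, Gortler and Theran \cite[Section 3]{CGT}: a planar packing of $N$ discs with algebraically independent radii and $m$ contacts has a space of infinitesimal flexes of dimension exactly $2N-m$. This says that the $m$ contact gradients are independent. In case (iii) we apply Sard's theorem to the maps $x\mapsto(|x_i-x_j|)_{ij\in S}$, for every set $S$ of pairs. \hfill$\Box$

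\appendix

\section{Appendix: Approximation by smooth functions}\label{app:relax}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
1. We show that smooth functions are dense in $\cH$. By a partition of unity we may assume that $f$ has compact support in a chart. Extend $\tilde f=f\circ\Theta_0\in H^1(\cO)$ to $\R^n$ by even reflection. Translate it by $2\delta$ in each positive direction $\xi_i$ with $i\le k$ and $\kappa_i>0$, and mollify at scale $\delta$. The resulting smooth functions $\varphi_\delta$ converge to $\tilde f$ in $H^1(\cO)$. For small $\delta$ they do not depend on $\xi_i$ when $0\le\xi_i\le\kappa_i$. Therefore $\varphi_\delta=f_\delta\circ\Theta_0$ on $\cO$, where
$$
f_\delta(y)=\varphi_\delta(y_1+\kappa_1,\dots,y_k+\kappa_k,y_{k+1},\dots,y_n).
$$
After multiplication by a fixed cutoff, $f_\delta$ is smooth on $\T^n$. By \eqref{domain}, $f_\delta\to f$ in $\cH$.

\medskip

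2. We may thus assume that $f$ is smooth. For each nonempty $S\subset J$, choose smooth functions $\psi_S=(\psi_{S,j})_{j\in S}$ on $\T^n$ which equal $-(G_S^TaG_S)^{-1}G_S^Ta\nabla f$ on $\overline{M_S}$. This is the minimizer in \eqref{schur} for $p=\nabla f$. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$, and put
$$
\chi_S^\sigma=\prod_{j\in S}\vartheta(g_j/\sigma)\prod_{j\in J\setminus S}\big(1-\vartheta(g_j/\sigma)\big),\qquad
f_{\sigma,\delta}=f+\sum_S\chi^\sigma_S\sum_{j\in S}\psi_{S,j}\,g_j\,\vartheta(g_j/\delta).
$$
As $\delta\to0$ with $\sigma$ fixed, $f_{\sigma,\delta}\to f$ uniformly, and $\nabla f_{\sigma,\delta}$ converges boundedly and pointwise to
$$
\nabla f+\sum_S\chi_S^\sigma\sum_{j\in S}\psi_{S,j}\,1_{\{g_j=0\}}\nabla g_j .
$$
As $\sigma\to0$, $\chi_S^\sigma\to1_{M_S}$ boundedly and pointwise on $D$. So the last expression tends to $\nabla f+G_S\psi_S$ on $M_S$. By dominated convergence, $\lim_{\sigma\to0}\lim_{\delta\to0}\bar\E(f_{\sigma,\delta})=\E(f)$.
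\end{proof}

\section{Appendix: Contacts among six identical spheres}\label{app:six}

\begin{lemma}\label{lem:six}
Let $p_1,\dots,p_N\in\R^d$ have mutual distances at least $1$, with $N\le6$. Suppose that $\lambda_{ij}=\lambda_{ji}$ vanishes unless $|p_i-p_j|=1$, and that $\sum_j\lambda_{ij}(p_i-p_j)=0$ for every $i$. Then all $\lambda_{ij}$ vanish.
\end{lemma}

\begin{proof}
Suppose not. Let $G$ be the graph of pairs with $\lambda_{ij}\ne0$. Discard its isolated vertices, and let $q$ be the dimension of the affine span of the remaining $N$ points. At each vertex the edge vectors are linearly dependent.

Consider the stress matrix $\Omega$, with $\Omega_{ij}=-\lambda_{ij}$ for $i\ne j$ and $\Omega_{ii}=\sum_j\lambda_{ij}$. It annihilates the affine functions of the $p_i$, so its rank is at most $N-1-q$. For the same reason
$$
\tr\Omega=2\sum_{i<j}\lambda_{ij}|p_i-p_j|^2=0 .
$$
Thus $\Omega$ is indefinite and has rank at least $2$. Either $q\le2$, or $q=3$, $N=6$ and the rank is $2$.

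\medskip

1. Let $q\le2$. At an extreme point of the convex hull, the edges lie in an open half-plane and make angles of at least $60^\circ$. Being dependent, they are exactly three in number, so the angle of the hull is at least $120^\circ$. Hence the hull is a hexagon with all angles equal to $120^\circ$. Its sides are then edges of $G$, so it is regular. The middle edges end at its center, which would be a seventh point.

\medskip

2. Let $q=3$ and $N=6$. Write $\Omega_{ij}=\langle v_i,v_j\rangle$, where the nonzero vectors $v_i$ span a plane with a form of signature $(1,1)$. Two distinct vertices are non-adjacent exactly when their vectors are orthogonal. For each vector $v$ of this plane, $(\langle v_i,v\rangle)_i$ lies in the range of $\Omega$, so it is an affine dependence among the $p_i$.

Call a maximal set of vertices with parallel $v_i$ a \emph{class}. Taking $v$ orthogonal to a class shows that the points outside it are affinely dependent. So a class has at most three elements. If it has three, the other three points are collinear. The outer two of these are at distance at least $2$, hence non-adjacent. Their vectors are orthogonal to each other, so neither is orthogonal to the class. They then have three common neighbors, which is impossible at distance $2$ or more. Thus every class has at most two elements.

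Each connected component of the complement of $G$ lies in the union of a class and its orthogonal class, so it has at most four vertices. Three distinct unit spheres in $\R^3$ share at most two points, so $G$ contains no $K_{3,3}$. Therefore the components cannot be grouped into two sets of three vertices. Either one component has four vertices, or there are three components with two vertices each.

In the first case the component consists of two orthogonal classes, say $\{1,2\}$ and $\{3,4\}$. The points $p_1,\dots,p_4$ are adjacent to $p_5$ and $p_6$, so they lie on a circle with axis $p_5p_6$. The only possible neighbors of $p_1$ are $p_2,p_5,p_6$. Dependence at $p_1$ forces $p_2$ to be a neighbor and to lie in the plane of $p_1,p_5,p_6$. So $p_1$ and $p_2$ are antipodal, and the circle has diameter $1$. Such a circle cannot carry four points at mutual distances at least $1$.

In the second case $G$ is the graph of the octahedron. The four neighbors of a vertex lie on a circle and form a cycle with unit sides, that is, a square, and the vertex lies on its axis, off its plane. The only linear relation among the four edges at the vertex has alternating signs. Then the three edges of a triangle of $G$ would have pairwise opposite signs, which is absurd.
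\end{proof}

\end{document}
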